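\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmn}{Theorem}
\newtheorem*{corn}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Higher bottlenecks and medial axes]{Higher bottlenecks and medial axes of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

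\begin{abstract}
Di Rocco, Edwards, Eklund, G\"afvert, and Hauenstein associated $k$-bottlenecks and $k$-medial axes to a smooth affine variety, and conjectured a formula for the degree of the medial axis of a general plane curve. We prove this formula. More generally, for curves in a space of any dimension, we determine the number of $k$-bottlenecks and the degree of the $k$-medial axis for every $k$. This gives the exact algebraic degrees of the higher-order critical values of the distance function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A \textit{$k$-bottleneck} of a variety in $\BC^n$ consists of $k$ affinely independent points at which a sphere touches the variety, such that the centre of the sphere is an affine combination of these points with non-zero coefficients. The centres of all spheres touching at $k$ points form the \textit{$k$-medial axis} (Definition \ref{defbottle}). Both notions are taken from \cite{DEEGH}. For $k=2$, the number of bottlenecks was found by Di Rocco, Eklund, and Weinstein \cite{DEW}. Here we solve the problem for curves in all the remaining orders, $3\leq k\leq n+1$.

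For a curve of degree $d$ and genus $g$, define integers $\delta_{k,j}$ by
\begin{equation}\label{delta}
\sum_{j\geq 0}\delta_{k,j}z^j=[\xi^k]\;(1-2\xi)^{2k-2d-1}(1+z\xi)^{d-k+1-2g}(1+2\xi+2z\xi)^g,
\end{equation}
where $[\xi^k]$ extracts the coefficient of $\xi^k$.

\begin{thmn}[Theorems \ref{thmmedial} and \ref{thmbottle}]
Let $X\subset\p^n$, $n\geq 2$, be a curve of degree $d$ and genus $g$ which is either
\begin{itemize}
\item a general complete intersection of hypersurfaces of degrees at least $3$, or
\item the image of any smooth connected projective curve under $n+1$ general sections of a line bundle of degree $d\geq 2g+2n+1$, with $n\geq 3$.
\end{itemize}
For $3\leq k\leq n+1$, all $k$-bottlenecks of $X$ are simple, and their number is
\[
B_k=\sum_{j=0}^{n+1-k}\delta_{k,j}-2^{\min(k,n)}\binom dk.
\]
For $2\leq k\leq n+1$, the $k$-medial axis of $X$ has pure dimension $n+1-k$ and degree
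\[
\delta_{k,0}-2^{k-1}\binom dk.
\]
\end{thmn}

The first case of the second formula, $n=k=2$, is the conjecture stated in \cite[Section 3]{DEEGH} on the basis of numerical computations for $d\leq 9$.

\begin{corn}[Corollary \ref{corplane}]
The medial axis of a general plane curve of degree $d\geq2$ has degree $\binom d2(d^2+3d-8)$.
\end{corn}

The first formula shows, for example, that general plane curves of degrees $3$, $4$, and $5$ have $12$, $288$, and $1720$ tritangent circles. A general intersection of two cubic surfaces has $B_3=21576$ and $B_4=132768$.

\subsection{Bottlenecks and the weak feature size}
Let $Y\subset\BR^n$ be a compact manifold. A point outside $Y$ is critical for the distance to $Y$ if it lies in the convex hull of its nearest points on $Y$. Its \textit{order} is the least number of nearest points needed for this, and the infimum of the critical values is the \textit{weak feature size}. This quantity controls how densely $Y$ must be sampled in order to recover its homology \cite{CL}. If $Y$ is the real locus of a smooth variety, a critical point of order $k$ is the centre of a $k$-bottleneck. Bottlenecks of all orders therefore enter the computation of the weak feature size.

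The case $k=2$ is well understood \cite{Ek, DEW}, since a $2$-bottleneck is a double point of the family of normal lines. Higher orders were considered in \cite{DEG}. In \cite{DEEGH}, finiteness was proved for generic non-quadratic complete intersections, and examples were computed by homotopy continuation. Upper bounds for hypersurfaces were obtained in \cite{GLRS}; see also \cite{BW} for the metric geometry of plane curves. We are not aware of an earlier formula for the number of $k$-bottlenecks of a general curve in $\BC^n$ with $k\geq3$.

Horobe\c{t} and Weinstein showed that the distances at which the topology of the offsets of a variety changes are algebraic \cite{HW}. For generic complete intersection curves, we prove that the squared radius of a $k$-bottleneck has degree exactly $B_k$ over the field of coefficients (Corollary \ref{cordegree}).

Our results are restricted to curves. For varieties of dimension at least two, we do not determine the number of $k$-bottlenecks with $k\geq 3$.

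\subsection{The sphere at infinity}
We compactify the problem by letting the points of contact collide in the symmetric product $\Sym^kX$ and letting the sphere degenerate. The resulting Chern numbers are sums of the $\delta_{k,j}$, where $\delta_{k,0}$ is a classical number of de Jonqui\`eres \cite[Chapter VIII]{ACGH}.

These Chern numbers overcount, because the spheres form a special linear system: it contains the double hyperplane at infinity, which touches $X$ at $d$ points. We show that, for $k\geq3$, this is the only source of degenerate solutions, and we compute its contribution. The main step, Proposition \ref{independent}, states that the contact divisor of every other sphere is linearly independent. It is proved by a first-order deformation argument of the kind used by Zariski for families of plane curves \cite{Za}. Because of this independence, equations of degree $3$ give transversality for all $k$ and $n$.

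\subsection{Organisation of the paper}
Section \ref{secflex} contains the definitions and isolates the property of families of curves that we need. Spaces of multitangent spheres are studied in Section \ref{secspheres}. Degenerate bottlenecks are excluded in Section \ref{secdeg}, and the contribution of the sphere at infinity is found in Section \ref{secinf}. The formulas are derived in Section \ref{secformulas}.

\subsection{Conventions}
The ground field is $\BC$, and $n\geq2$. Projective bundles parametrise lines. The Segre class of a bundle is the inverse of its total Chern class. We write $\la x,x'\ra=\sum_i x_ix_i'$ for the standard bilinear form on $\BC^n$. The coordinates on $\p^n$ are $(x_0:x)$, the hyperplane at infinity is $H=\{x_0=0\}$, and $Q=\la x,x\ra$.

\section{Flexible families of curves}\label{secflex}

\subsection{Spheres and bottlenecks}
Let $W$ be the $(n+2)$-dimensional space of quadrics
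\begin{equation}\label{sphere}
f=aQ+x_0\ell,\qquad \ell=cx_0-2\la b,x\ra,\qquad a,c\in\BC,\quad b\in\BC^n.
\end{equation}
We call points of $\p(W)$ \textit{spheres}. The \textit{sphere at infinity} is $\infty:=[x_0^2]$. Every other sphere has a \textit{centre} $(a:b)\in\p^n$. If $a\neq0$, we normalise $a=1$, so that on $\BC^n$ we have $f=\la x-y,x-y\ra-\rho$ with $y=b$.

\begin{defn}[\cite{DEEGH}]\label{defbottle}
Let $X\subset\p^n$ be a smooth curve and $k\geq 2$. A \textit{$k$-tangent configuration} is an unordered set of distinct points $p_1,\dots,p_k\in X\setminus H$, together with $y\in\BC^n$ and $\rho\in\BC$, such that
\begin{equation}\label{tangent}
\la p_i-y,p_i-y\ra=\rho,\qquad \la p_i-y,T_{p_i}X\ra=0,\qquad i=1,\dots,k.
\end{equation}
The \textit{$k$-medial axis} $M_k\subset\p^n$ is the closure of the set of centres $y$ of configurations with $y\notin\{p_1,\dots,p_k\}$. The \textit{medial axis} is $M_2$.

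A configuration is a \textit{$k$-bottleneck} if the $p_i$ are affinely independent and
\begin{equation}\label{bary}
y=\sum_i t_ip_i,\qquad \sum_i t_i=1,
\end{equation}
with all $t_i\neq0$. It is \textit{simple} if it is a reduced isolated solution of (\ref{tangent}) and (\ref{bary}).
\end{defn}

\subsection{Flexibility}
An effective divisor $D$ on $X$ is \textit{independent} if linear forms surject onto $H^0(\CO_D(1))$. In this case, $\deg D\leq n+1$, and the span $\overline D\subset\p^n$ has dimension $\deg D-1$. Let $\CN$ be the normal bundle of $X$.

\begin{defn}
Let $\CB$ be a smooth irreducible variety with an action of $\mathrm{GL}_{n+1}$, carrying an equivariant family of smooth connected non-degenerate curves in $\p^n$. The family is \textit{flexible} if, for every member $X$ and all independent divisors $D_1,D_2$ on $X$, the Kodaira--Spencer map
\[
T_X\CB\rightarrow H^0(\CN|_{D_1+D_2})
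\]
is surjective.
\end{defn}

\begin{lemma}\label{flexible}
If $D_1$ and $D_2$ are independent, then $D_1+D_2$ imposes independent conditions on cubics. Both families in the Theorem of the introduction are flexible.
\end{lemma}

\textit{Proof.} The ideal sheaf of $D_1$ in $\p^n$ is $2$-regular, so the quadrics containing $D_1$ generate $\CO_X(2)(-D_1)$. Linear forms surject onto $H^0(\CO_{D_2}(1))$. Multiplying, we see that the cubics containing $D_1$ surject onto $H^0(\CO_X(3)(-D_1)|_{D_2})$. This gives the first claim.

For complete intersections, $\CB$ is open in $\bigoplus_i H^0(\CO_{\p^n}(d_i))$, we have $\CN=\bigoplus_i\CO_X(d_i)$, and the Kodaira--Spencer map is the restriction, up to sign. Flexibility follows from $d_i\geq3$.

For the second family, let $L$ be the line bundle. Then $\CB$ is the open set of linearly independent tuples in $H^0(L)^{n+1}$ which define embeddings. The Kodaira--Spencer map is induced by the surjection $L^{n+1}\rightarrow\CN$. Since $d\geq 2g+2n+1$, the map $H^0(L)\rightarrow H^0(L|_D)$ is surjective whenever $\deg D\leq 2n+2$.
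\qed
\medskip

From now on, $X$ is a general member of a flexible family of curves of degree $d$ and genus $g$.

\subsection{Points at infinity}
By equivariance, we may assume that $H$ is general with respect to $X$, and that $Q$ is general with respect to $X$ and $H$. By the general position theorem \cite[Chapter III]{ACGH}, $X$ meets $H$ transversally in $d$ points, any $n$ of which are linearly independent. The form $Q$ vanishes at none of them. In particular, a sphere with $a\neq0$ misses $X\cap H$, and no sphere contains $X$.

We represent each point of $X\cap H$ by a vector $u$ with $\la u,u\ra=1$, which is unique up to sign. Near this point, $X$ has an analytic parametrisation
\begin{equation}\label{param}
s\mapsto(s:u(s)),\qquad \la u(s),u(s)\ra=1,\qquad u(0)=u.
\end{equation}

\begin{lemma}\label{gram}
Let $u_1,\dots,u_k$ represent distinct points of $X\cap H$, with any choice of signs.
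\begin{itemize}
\item[(1)] If $2\leq k\leq n$, the matrix $\Gamma=(\la u_i,u_j\ra)$ is invertible, and the sum of the entries of $\Gamma^{-1}$ is not $1$.
\item[(2)] If $k=n+1$, there is no $b\in\BC^n$ with $\la b,u_i\ra=1$ for all $i$.
\end{itemize}
\end{lemma}

\textit{Proof.} In (1), the points are independent and $Q$ is general. Hence $\Gamma$ is a general symmetric matrix with unit diagonal. Both conditions are open and hold for the identity matrix.

In (2), choose representatives $w_i$ of the points with $\sum_i w_i=0$. Then $w_i=\alpha_iu_i$ with $\alpha_i^2=Q(w_i)$, and the existence of $b$ would give $\sum_i\alpha_i=0$. However, $w_1,\dots,w_n$ is a basis and $n\geq2$, so the values $Q(w_1),\dots,Q(w_{n+1})$ can be prescribed arbitrarily. They are therefore general.
\qed

\section{Spaces of multitangent spheres}\label{secspheres}

\subsection{Contact divisors}
If $\mathrm{div}(f|_X)=\sum_i m_ip_i$ with distinct points $p_i$ and $m_i\geq 1$, we define the \textit{contact divisor} of the sphere $f$ to be
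\[
R_f:=\sum_i(m_i-1)p_i.
\]

\begin{prop}\label{independent}
For every sphere $f\neq\infty$, the divisor $R_f$ is independent. The spheres $f\neq \infty$ with $\deg R_f=r$ form a set of dimension at most $n+1-r$ in $\{a\neq0\}$, and at most $n-r$ in $\{a=0\}$.
\end{prop}

\textit{Proof, Step 1.} Consider an analytic one-parameter family of curves $X_\epsilon$ in $\CB$, with spheres $f_\epsilon=aQ+x_0\ell_\epsilon\neq\infty$ and distinct points $p_i(\epsilon)\in X_\epsilon$. We assume that:
\begin{itemize}
\item $a\in\{0,1\}$ is constant,
\item each $p_i(\epsilon)$ either stays in $H$ or stays outside $H$,
\item $f_\epsilon|_{X_\epsilon}$ vanishes at $p_i(\epsilon)$ to order at least $r_i+1$, where $r_i\geq1$.
\end{itemize}
Dots denote derivatives at $\epsilon=0$. Let $D=\sum_i r_ip_i$, and let $v\in H^0(\CN)$ be the derivative of $X_\epsilon$. We claim that
\begin{equation}\label{variation}
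\dot\ell|_D+\varphi(v|_D)=0\quad\text{in }H^0(\CO_D(1)),
\end{equation}
where $\varphi\colon\CN|_D\rightarrow\CO_D(1)$ is an $\CO_D$-linear map which depends only on $(X,f,D)$ and whose cokernel has length at most one.

Suppose $p_i\notin H$. Parametrise $X_\epsilon$ by $\gamma_\epsilon(t)\in\BC^n$ with $\gamma_\epsilon(0)=p_i(\epsilon)$. Differentiating the congruence $f_\epsilon(\gamma_\epsilon(t))\equiv0 \bmod t^{r_i+1}$ with respect to $\epsilon$ and to $t$ gives
\[
\dot\ell(\gamma)+2\la a\gamma-b,\dot\gamma\ra\equiv0,\qquad \la a\gamma-b,\gamma'\ra\equiv0\mod t^{r_i}.
\]
Hence $\varphi=2\la a\gamma-b,-\ra$ is well defined on $\CN|_D$ at $p_i$ and satisfies (\ref{variation}). Its image is the ideal generated by the components of $a\gamma-b$. This is the unit ideal, unless $a=1$ and $p_i$ is the centre of $f$. In that case it is the maximal ideal, because $\gamma'(0)\neq0$.

Suppose $p_i\in H$. Then $a=0$ and $b\neq0$. Parametrise $X_\epsilon$ by $(s:u_\epsilon(s))$ as in (\ref{param}). This identifies $\CN$ with $u(s)^\perp$ and $v$ with $\dot u$. Since $\ell_\epsilon$ vanishes to order at least $r_i$ at $s=0$, we obtain
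\[
\dot\ell-2\la b,\dot u\ra\equiv0\mod s^{r_i}.
\]
We set $\varphi=-2\la b,-\ra$. As $\la b,u(0)\ra=0$ and $\la u(0),u(0)\ra=1$, the vector $b$ is not a multiple of $u(0)$. Hence $\varphi$ is surjective at $p_i$. This proves the claim.
\medskip

\textit{Step 2.} Assume that the general curve has a sphere $f\neq\infty$ with $R_f$ dependent. Choose a minimal dependent divisor $D=\sum_i r_ip_i\leq R_f$. Its degree is at most $n+2$. There are thus finitely many possibilities for the $r_i$, for $a\in\{0,1\}$, and for the set of indices with $p_i\in H$. For one of them, the constructible set of such data $(X,f,p_i)$ dominates $\CB$. By generic smoothness, we can choose the data so that every vector in $T_X\CB$ comes from a family as in \textit{Step 1}.

Let $\mu$ be a non-zero functional on $H^0(\CO_D(1))$ which kills all linear forms. By minimality, $D$ is the sum of an independent divisor and a point, so $T_X\CB$ surjects onto $H^0(\CN|_D)$. By (\ref{variation}), $\mu$ kills the image of $\varphi$. It is therefore a non-zero multiple of the evaluation at a point. Such a functional does not kill all linear forms, which is a contradiction.
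\medskip

\textit{Step 3.} Now fix $X$. Stratify the spheres with $\deg R_f=r$ according to the multiplicities of $R_f$, its points in $H$, and the vanishing of $a$. Equation (\ref{variation}) with $v=0$ shows that, at a smooth point of a stratum, every tangent vector $\dot\ell$ vanishes on $R_f$. These linear forms make up a space of dimension $n+1-r$. If $a=0$, then $\ell$ is defined only up to scale, which lowers the bound by one.
\qed

\subsection{The scheme of $k$-tangent spheres}
Fix $2\leq k\leq n+1$, and set
\[
S:=\Sym^kX,\qquad e:=n+1-k.
\]
Let $E$ and $F$ be the tautological bundles on $S$ with fibers
\[
E|_Z=H^0(\CO_Z(1)),\qquad F|_Z=H^0(\CO_{2Z}(2)).
\]
They have ranks $k$ and $2k$. The restriction of spheres to $2Z$ is a section $\sigma_1$ of $F\boxtimes\CO(1)$ on $S\times\p(W)$. Let $N$ be its zero scheme.

The map $N\rightarrow\p(W)$ is finite. Its fiber $N^\infty$ over $\infty$ consists of $\binom dk$ points, given by the reduced divisors $Z\subset X\cap H$. For $(Z,f)\in N$, we have
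\begin{equation}\label{contain}
Z\leq 2Z-Z_{\mathrm{red}}\leq R_f.
\end{equation}
In particular, $Z$ is independent whenever $f\neq\infty$. Let $N^\circ\subset N$ be the open subset where $a\neq0$ and $R_f=Z$, and let
\[
\kappa\colon N\setminus N^\infty\rightarrow\p^n
\]
be the map sending $(Z,f)$ to the centre of $f$.

\begin{lemma}\label{structure}
The scheme $N$ is a local complete intersection of pure dimension $e$, and $N\setminus(N^\circ\cup N^\infty)$ has dimension less than $e$. At a point $(Z,f)\in N^\circ$, the divisor $Z=\sum_i p_i$ is reduced, $N$ is smooth, and $d\kappa$ identifies its tangent space with
\[
\{\dot y\in\BC^n\mid\la p_i-p_1,\dot y\ra=0\text{ for all }i\}.
\]
\end{lemma}

\textit{Proof.} By Proposition \ref{independent} and (\ref{contain}), we have $\dim N^\circ\leq e$, and the complement of $N^\circ\cup N^\infty$ has dimension less than $e$. Since $N$ is cut out by $2k$ equations in a smooth variety of dimension $2k+e$, the first statement follows.

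On $N^\circ$, (\ref{contain}) shows that $Z$ is reduced, and $f|_X$ vanishes to order exactly two at each $p_i$. In local coordinates, the equations are $f(p_i)=f'(p_i)=0$. As $f''(p_i)\neq0$, the second group of equations determines the variation of the points $p_i$. The first group says that $\dot c-2\la\dot y,p_i\ra=0$ for all $i$. This gives the stated tangent space, which has dimension $e$.
\qed

\subsection{Concentric spheres}

\begin{lemma}\label{birational}
The map $\kappa\colon N^\circ\rightarrow\overline{\kappa(N^\circ)}$ is birational.
\end{lemma}

\textit{Proof.} By Lemma \ref{structure}, $\kappa$ is an immersion on $N^\circ$. Assume that, for a general curve, the general point of some component of the image has two preimages $(Z,f)$ and $(Z',f')$. They give the same tangent space, so the affine spans of $Z=\sum_i p_i$ and $Z'=\sum_j p_j'$ are parallel. We can therefore write
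\[
p_1-p_2=\sum_j\mu_jp_j',\qquad\sum_j\mu_j=0.
\]
Since $Z=R_f$ and $Z'=R_{f'}$, the spheres are distinct. On $\BC^n$ they differ by a non-zero constant, so $Z$ and $Z'$ are disjoint.

As in \textit{Step 2} above, we may assume that every $v\in T_X\CB$ lifts to a deformation of this pair of concentric spheres. The affine functions $\dot\ell$ and $\dot\ell'$ differ by a constant, so $\dot\ell(p_1)-\dot\ell(p_2)=\sum_j\mu_j\dot\ell'(p_j')$. Then (\ref{variation}) gives
\[
\varphi(v)(p_1)-\varphi(v)(p_2)=\sum_j\mu_j\varphi'(v)(p_j').
\]
By flexibility, the values of $v$ on $Z+Z'$ are arbitrary. Hence $\varphi$ vanishes at both $p_1$ and $p_2$, whereas its cokernel has length at most one.
\qed

\section{Degenerate bottlenecks}\label{secdeg}

In this section, we study the points $(Z,f)\in N\setminus N^\infty$ for which the centre of $f$ lies in $\overline Z$.

\subsection{Finite centres}

\begin{prop}\label{finite}
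Let $k\geq3$. If $(Z,f)\in N$ has a centre $y\in\overline Z\setminus H$, then $Z$ is reduced and defines a simple $k$-bottleneck. Moreover, $y$ is the only point of $\overline Z\setminus H$ equidistant from the points of $Z$.

For $k=2$, only finitely many $(Z,f)\in N^\circ$ have their centre in $Z$.
\end{prop}

\textit{Proof, Step 1.} Fix the multiplicities $m_1,\dots,m_r$ of $Z$, so that $\sum_i m_i=k$. Consider tuples of jets
\[
\gamma_i(t)=p_i+\gamma_{i,1}t+\dots+\gamma_{i,2m_i-1}t^{2m_i-1}\in\BC^n[t]/(t^{2m_i}),\qquad\gamma_{i,1}\neq0.
\]
Let $e_1,\dots,e_{k-1}$ be the vectors $p_i-p_1$ for $i\geq2$, together with the $\gamma_{i,j}$ for $1\leq j<m_i$. Let $J$ be the open set of tuples for which these vectors are linearly independent. For such a tuple, the truncations $\gamma_i\bmod t^{m_i}$ define an independent scheme $Z$ of length $k$.

Let $U\subset\CB\times J$ parametrise the tuples of jets lying on a curve of the family. It is smooth over $\CB$ of relative dimension $2k$. The map $U\rightarrow J$ is a submersion: tangential variations of the jets are realised on a fixed curve, and normal variations are realised by flexibility with $D_1=D_2=Z$.

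The group of reparametrisations of the jets fixing $t=0$ acts freely on the fibers of $U\rightarrow\CB$ and has dimension $2k-r$. Consider a constructible subset of $J$ which is invariant under this group and has codimension at least $q$. It then meets the general curve in a set of divisors of dimension at most $r-q$. In particular, it is avoided if $q>r$.
\medskip

\textit{Step 2.} Suppose first that $y$ lies in the support of $Z$, say $y=p_1$. Then $f=\la x-p_1,x-p_1\ra$. The vanishing of $f$ on $\gamma_1$ consists of $2m_1-2$ equations, and its vanishing on $\gamma_i$, $i\geq2$, consists of $2m_i$ equations. They are independent, being triangular in the coefficients of the jets with $\gamma_{1,1}\neq0$ and $p_i-p_1\neq0$. The codimension is therefore $2k-2$. This excludes the case if $k\geq3$, and proves the claim for $k=2$.
\medskip

\textit{Step 3.} Let $k\geq3$, and suppose that $y$ is not in the support of $Z$. Write $y=p_1+\sum_j w_je_j$, and let $G=(\la e_i,e_j\ra)$. The function $\la x-y,x-y\ra$ is constant on $Z$ if and only if
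\begin{equation}\label{circum}
2Gw=\beta,
\end{equation}
where the vector $\beta$ depends only on the truncated jets. If $Z$ is reduced, $\beta$ is the diagonal of $G$.

The map $(e_j)\mapsto G$ is a submersion on linearly independent tuples. Hence $G$ has corank $\nu$ in codimension at least $\binom{\nu+1}2$, and then the solutions of (\ref{circum}) form a set of dimension at most $\nu$. Given the truncated jets and $y$, the vanishing of $f$ on $2Z$ imposes $k$ further independent equations,
\[
2\la p_i-y,\gamma_{i,j}\ra+(\text{terms in }\gamma_{i,j'}\text{ with }j'<j)=0,\qquad m_i\leq j<2m_i.
\]
The corresponding subset of $J$ thus has codimension at least $k+\binom\nu2$. By \textit{Step 1}, this excludes $r<k$, as well as $r=k$ with $\nu\geq2$.

Let $r=k$ and $\nu=1$. The symmetric matrices of corank one form an irreducible variety, on which the solvability of (\ref{circum}) is a closed condition. It fails for
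\[
G=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\oplus\mathrm{Id}_{k-3}.
\]
The codimension is therefore at least $k+1$, and this case is excluded too.

Finally, let $r=k$ and $\nu=0$. The equations (\ref{bary}) and the first equations in (\ref{tangent}) determine $y$, $\rho$, and the $t_i$ as regular functions of the points $p_i$. The vanishing of some $t_i$ is a proper closed condition, since a regular simplex has $t_i=1/k$. It is thus avoided. The remaining equations $\la p_i-y,\gamma_{i,1}\ra=0$ define a smooth locally closed subscheme of $J$ of codimension $k$. Its preimage in $U$ is smooth, and so is the general fiber of this preimage over $\CB$. After dividing by reparametrisations, we obtain a reduced finite scheme. Hence the bottleneck is simple.
\qed

\subsection{Centres at infinity}

\begin{lemma}\label{infinite}
There is no $(Z,f)\in N\setminus N^\infty$ whose centre lies in $\overline Z\cap H$.
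\end{lemma}

\textit{Proof.} Such a sphere is of the form $f=x_0\ell$, where $\ell$ vanishes on $Z$ and $\ell|_H\neq0$. The set of pairs $(Z,[\ell])$ with $(Z,x_0\ell)\in N\setminus N^\infty$ does not depend on $Q$. By Proposition \ref{independent}, it has dimension at most $n-k$.

Consider the pairs $([\ell|_H],[b])$ arising from it with $[b]\in\overline Z\cap H$. If $\overline Z\not\subset H$, they form a set of dimension at most $(n-k)+(k-2)$. If $\overline Z\subset H$, there are finitely many choices of $Z$, and the dimension is at most $(n-1-k)+(k-1)$. In both cases, the bound is $n-2$.

The point $[b]$ is the centre of $x_0\ell$ only if $\la b,-\ra$ is proportional to $\ell|_H$. For a fixed pair, this imposes $n-1$ independent linear conditions on $Q$. A general $Q$ therefore satisfies them for no pair.
\qed

\section{Contribution of the sphere at infinity}\label{secinf}

\subsection{Singularities of $N$}
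Consider a point of $N^\infty$, and let $u_i(s)$, $i=1,\dots,k$, be the parametrisations (\ref{param}) at the points of $Z$. In the chart $c=1$, the local coordinates on $S\times\p(W)$ are $s_1,\dots,s_k$, $a$, and $b$. The restriction of $f$ to the $i$-th branch is
\[
f_i(s)=a-2s\la b,u_i(s)\ra+s^2,
\]
and $N$ is given by $f_i(s_i)=f_i'(s_i)=0$. By the implicit function theorem, the equation $f_i'(s_i)=0$ determines $s_i$, and
\begin{equation}\label{local}
s_i=\la b,u_i\ra+O(|b|^2),\qquad f_i(s_i)=a-\la b,u_i\ra^2+O(|b|^3).
\end{equation}

\begin{lemma}\label{multN}
At each point of $N^\infty$, the functions $a,b_1,\dots,b_n$ generate the maximal ideal of $N$, and $N$ has multiplicity $2^{k-1}$.
\end{lemma}

\textit{Proof.} After eliminating the $s_i$ and $a$ by (\ref{local}), the germ of $N$ is cut out in the space of $b\in\BC^n$ by $k-1$ equations with initial terms
\[
\la b,u_i\ra^2-\la b,u_1\ra^2,\qquad i=2,\dots,k.
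\]
These quadrics form a regular sequence. For $k\leq n$, this holds because the $u_i$ are linearly independent. For $k=n+1$, they have no common non-trivial zero, by Lemma \ref{gram} (2) and the fact that the $u_i$ span $\BC^n$. The tangent cone is therefore a complete intersection of $k-1$ quadrics.
\qed

\subsection{The bottleneck section}
Assume now that $k\leq n$. On $S\times\p(W)$, there is a map of bundles
\[
E^\vee\oplus\CO(-1)\rightarrow\CO^{n+1},\qquad(\lambda,f)\mapsto(\lambda(x_0),\dots,\lambda(x_n))-(a,b).
\]
It defines a section $\sigma_2$ of $\CO_T(1)^{n+1}$ on the projective bundle
\[
T:=\p(E^\vee\oplus\CO(-1))\rightarrow S\times\p(W).
\]
Then $\sigma:=(\sigma_1,\sigma_2)$ is a section of a bundle of rank $2k+n+1=\dim T$.

\begin{lemma}\label{multT}
Over each point of $N^\infty$, the section $\sigma$ has exactly one zero. This zero is isolated and has length $2^k$.
\end{lemma}

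\textit{Proof.} For $f=\infty$, we have $(a,b)=0$. Since $k\leq n$, the divisor $Z$ is independent, so $\sigma_2=0$ forces $\lambda=0$.

Near this point, write $\lambda=\sum_i t_i\,\mathrm{ev}_{(s_i,u_i(s_i))}$. The equations $\sigma_2=0$ become
\[
a=\sum_i t_is_i,\qquad b=\sum_i t_iu_i(s_i).
\]
Together with $f_i'(s_i)=0$, they determine $a$, $b$, and the $s_i$ as analytic functions of $t\in\BC^k$. Let $\Gamma$ be the Gram matrix of the $u_i$, and set $z=\Gamma t$. By (\ref{local}),
\[
s_i=z_i+O(|t|^2),\qquad a=z^T\Gamma^{-1}z+O(|t|^3).
\]
The remaining $k$ equations $f_i(s_i)=0$ therefore have initial terms $z^T\Gamma^{-1}z-z_i^2$.

Suppose these quadrics have a common zero $z\neq0$. All the $z_i^2$ are then equal. After rescaling $z$ and changing the signs of the $u_i$, we may assume that $z=(1,\dots,1)$. This contradicts Lemma \ref{gram} (1). Hence the zero is isolated, and its length is $2^k$.
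\qed

\section{Degree formulas}\label{secformulas}

\subsection{Integrals on symmetric products}

\begin{lemma}\label{chern}
The integers defined by (\ref{delta}) satisfy
\[
\delta_{k,j}=\int_S\mathrm{c}_{k-j}(F)\,\mathrm{s}_j(E^\vee).
\]
\end{lemma}

\textit{Proof.} We use the standard description of the cohomology of $S$ \cite{Mac}, \cite[Chapter VIII]{ACGH}. Let $\xi$ be the class of the divisors containing a fixed point, $\theta$ the pullback of the theta class, and $\eta$ the point class of $X$. The universal divisor $\CZ\subset X\times S$ has class $k\eta+\omega+\xi$, where $\omega$ is its odd K\"unneth component, with $\omega^2=-2\eta\theta$ and $\eta\omega=0$. Moreover, $\int_S\xi^{k-i}\theta^i=i!\binom gi$. Hence, for power series $A$ and $C$,
\begin{equation}\label{macdonald}
\int_SA(\xi)e^{\theta C(\xi)}=[\xi^k]\,A(\xi)(1+\xi C(\xi))^g.
\end{equation}

Let $E_m$ be the pushforward of $\CO_{m\CZ}(m)$ to $S$, so that $E=E_1$ and $F=E_2$. Applying the Grothendieck--Riemann--Roch theorem to $\CO(m)$ and $\CO(m)(-m\CZ)$, we obtain
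\[
\mathrm{ch}(E_m)=(md+1-g)+(mk-md+g-1+m^2\theta)e^{-m\xi}.
\]
Consequently,
\begin{align*}
\mathrm{c}(F)&=(1-2\xi)^{2k-2d+g-1}\exp\Big(\frac{4\theta}{1-2\xi}\Big),\\
\sum_j z^j\mathrm{s}_j(E^\vee)&=(1+z\xi)^{d-k-g+1}\exp\Big(\frac{z\theta}{1+z\xi}\Big).
\end{align*}
The claim follows from (\ref{macdonald}) and the identity
\[
1+\frac{4\xi}{1-2\xi}+\frac{z\xi}{1+z\xi}=\frac{1+2\xi+2z\xi}{(1-2\xi)(1+z\xi)}.
\]
\qed
\medskip

Let $h$ be the hyperplane class of $\p(W)$. By Lemma \ref{structure}, $[N]=\sum_i\mathrm{c}_i(F)h^{2k-i}$. Therefore,
\begin{equation}\label{integralN}
\int_{N}h^{e-j}\,\mathrm{s}_j(E^\vee)=\delta_{k,j},\qquad 0\leq j\leq e.
\end{equation}

\subsection{Medial axes}

\begin{thm}\label{thmmedial}
Let $X$ be a general member of a flexible family, and let $2\leq k\leq n+1$. Then $M_k$ has pure dimension $n+1-k$, and
\[
\deg M_k=\delta_{k,0}-2^{k-1}\binom dk.
\]
\end{thm}

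\textit{Proof.} By Lemma \ref{structure}, $N^\circ$ is dense in $N\setminus N^\infty$. By Proposition \ref{finite}, the points whose centre does not lie in $Z$ are dense in $N^\circ$. Hence $M_k=\overline{\kappa(N^\circ)}$, and $\kappa$ is birational onto $M_k$ by Lemma \ref{birational}.

Assume $e>0$. The map $\kappa$ is given by the sections $a,b_1,\dots,b_n$ of $\CO(1)$. By Lemma \ref{multN}, its base scheme is the reduced finite set $N^\infty$. The degree of the image is then $\int_Nh^e$ minus the sum of the multiplicities of $N$ at the base points \cite[Section 4.3 and Proposition 4.4]{Fu}. We conclude by (\ref{integralN}) and Lemma \ref{multN}.

If $e=0$, then $N$ has length $\delta_{k,0}$. It consists of the reduced scheme $N^\circ$ and of $\binom dk$ points of length $2^{k-1}$, so the same formula holds.
\qed

\subsection{Bottlenecks}

\begin{thm}\label{thmbottle}
Let $X$ be a general member of a flexible family, and let $3\leq k\leq n+1$. Then all $k$-bottlenecks of $X$ are simple, and their number is
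\[
B_k=\sum_{j=0}^{n+1-k}\delta_{k,j}-2^{\min(k,n)}\binom dk.
\]
An arbitrary member of the family has at most $B_k$ isolated $k$-bottlenecks.
\end{thm}

\textit{Proof.} Simplicity was established in Proposition \ref{finite}. If $k=n+1$, then $\overline Z=\p^n$ at every point of $N\setminus N^\infty=N^\circ$. By the same proposition, the bottlenecks are exactly the points of $N^\circ$, which were counted in the proof of Theorem \ref{thmmedial}.

Let $k\leq n$, and consider a zero of $\sigma$ over a point $(Z,f)\in N\setminus N^\infty$. By Proposition \ref{independent}, the map $E^\vee|_Z\rightarrow\BC^{n+1}$ is injective. Hence such a zero exists if and only if the centre of $f$ lies in $\overline Z$, and it is then unique. By Lemma \ref{infinite} and Proposition \ref{finite}, these zeros are exactly the $k$-bottlenecks. Near each of them, the equations $\sigma_1=0$ and $\sigma_2=0$ are (\ref{tangent}) and (\ref{bary}), so the zero is reduced.

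By Lemma \ref{multT}, the zero scheme of $\sigma$ is thus finite of length $B_k+2^k\binom dk$. This length is the top Chern number
\[
\int_T\mathrm{c}_{2k}(F\boxtimes\CO(1))\,\mathrm{c}_1(\CO_T(1))^{n+1}=\int_N\mathrm{s}_e(E^\vee\oplus\CO(-1))=\sum_{j=0}^e\delta_{k,j},
\]
where the last equality is (\ref{integralN}). This proves the formula.

Finally, (\ref{tangent}) and (\ref{bary}) have as many equations as unknowns, and the other conditions in Definition \ref{defbottle} are open. Isolated bottlenecks therefore persist under deformations of the curve, which gives the bound.
\qed

\subsection{Plane curves}

\begin{cor}\label{corplane}
The medial axis of a general plane curve of degree $d\geq2$ has degree $\binom d2(d^2+3d-8)$. For $d\geq3$, the number of its $3$-bottlenecks, that is, of its tritangent circles, is
\[
\tfrac16\,d(d-2)(d^4+5d^3-17d^2-49d+108).
\]
\end{cor}

\textit{Proof.} For $d\geq3$, we substitute $g=\binom{d-1}2$ into (\ref{delta}) to obtain
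\begin{align*}
\delta_{2,0}&=\tfrac12(d^4+2d^3-9d^2+6d),\\
\delta_{3,0}&=\tfrac16\,d(d-2)(d^2+d-8)(d^2+4d-13).
\end{align*}
It remains to subtract $2\binom d2$ and $4\binom d3$, respectively.

For $d=2$, write the conic as $q=\alpha x_1^2+\beta x_2^2-1$ with $\alpha\neq\beta$. A bitangent circle has an equation $\lambda q+\ell^2$ with $\ell$ affine-linear. Its quadratic part forces $\ell$ to depend on a single coordinate. The centres thus sweep out the two axes of the conic.
\qed

\begin{rmk}
For $k=2$, the section $\sigma$ also vanishes at spheres of radius zero centred on $X$. For a plane curve, they come from the $2d(d-1)$ isotropic tangent lines, each of which meets the curve in $d-2$ further points. We have $\delta_{2,1}=d(d-1)^2$, and
\[
\delta_{2,0}+\delta_{2,1}-4\binom d2-2d(d-1)(d-2)=\tfrac12(d^4-5d^2+4d).
\]
This agrees with the number of unordered bottleneck pairs found in \cite{DEW}.
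\end{rmk}

\subsection{Algebraic degrees of critical values}

\begin{cor}\label{cordegree}
Let $X\subset\p^n$ be a complete intersection curve defined by forms of degrees at least $3$, whose coefficients are algebraically independent over $\BQ$. Let $K$ be the field that they generate. For $3\leq k\leq n+1$, the squared radii $\rho$ of the $k$-bottlenecks are pairwise distinct and conjugate over $K$. In particular, each of them has degree $B_k$ over $K$.
\end{cor}

\textit{Proof.} All our constructions are defined over $\BQ$, so $X$ is general. Consider the tuples $(p_i,T_i)$, where the points $p_i$ satisfy the open conditions $\nu=0$ and $t_i\neq0$ from the proof of Proposition \ref{finite}, and $T_i$ is a direction orthogonal to $p_i-y$. They form an irreducible variety. By Lemma \ref{flexible}, the space of smooth complete intersections together with such a tuple of tangent directions is open in a vector bundle over an open subset of this variety. It is therefore irreducible, and the $k$-bottlenecks of $X$ are conjugate over $K$.

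Locally on $\CB$, a simple bottleneck depends analytically on the curve. Differentiating the first equation of (\ref{tangent}) along $v\in T_X\CB$ and summing with the weights $t_i$, we get
\[
d\rho(v)=2\sum_i t_i\la p_i-y,v(p_i)\ra.
\]
Each term is a non-zero functional on $\CN|_{p_i}$. If two bottlenecks $Z$ and $Z'$ of the general curve had the same $\rho$, these differentials would agree. By flexibility, the values of $v$ at the points of $Z\cup Z'$ are arbitrary, so $Z=Z'$. The two centres then coincide by Proposition \ref{finite}.
\qed
\medskip

In particular, suppose that the coefficients are real and that $X\cap\BR^n$ is compact and non-empty. If its weak feature size is attained at a critical point of order $k\geq3$, then the square of the weak feature size has degree exactly $B_k$ over $K$.

\end{document}
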